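\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\NC}{\mathcal N}
\newcommand{\AC}{\mathcal A}
\newcommand{\FC}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\prepsection}[1]{\section*{#1}}

\begin{document}
\title{Universality in the anisotropic Oslo model:
exact avalanche scaling at every positive drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anisotropic Oslo model has the avalanche exponents
$\tau=4/3$ and $D=3/2$ at every positive drift, however weak. So far
they had been derived only when all grains move in the same direction.
We obtain the finite size scaling function of the cumulative size
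distribution, the asymptotics of all moments, and the limiting shape of
an avalanche, whose roughness exponent is $1/2$. All amplitudes are
explicit in terms of one constant, the variance per site of the height
of the pile.
\end{abstract}
\maketitle

\prepsection{Introduction}

Sandpile models were introduced to explain how slowly driven systems
become scale invariant without tuning \cite{BTW}. The Oslo model
\cite{Oslo}, built to describe experiments on rice \cite{Frette}, is one
of the simplest that shows non-trivial scaling in one dimension. To
compare such a model with an experiment, one has to know which changes
of the rules alter the exponents.

Pruessner and Jensen \cite{PJ} gave the Oslo model a drift $v$. From
simulations they concluded that every $v>0$ leads to the exponents
$\tau=4/3$ and $D=3/2$ and to one common scaling function. The end point
$v=1$ was solved by Pruessner \cite{P04}. Stapleton and Christensen
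\cite{SC} extended the solution to a large family of directed piles and
calculated the moment amplitudes from the area under a Brownian curve.
Cabezas and Rolla \cite{CR} found a Brownian scaling limit for totally
asymmetric activated random walks. In all these solutions no grain ever
moves backwards, so that the sites can be relaxed one after another and
the flux is a Markov chain in space.

For $0<v<1$ this structure is lost. To our knowledge, universality in
this range has been supported only by simulations \cite{PJ,BM} and by
continuum arguments \cite{PSV}. Rigorous results for stochastic piles
with motion in both directions are much weaker than the determination of
an exponent. For symmetric activated random walks, for example, it was
shown only recently that the tail of the avalanche extent is heavier
than $1/n$ \cite{JJM}.

Here we prove the conclusion of Ref.~\cite{PJ} for all $v>0$, and
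determine the scaling function, the amplitudes and the avalanche shape.
The main tool is an exact rule for gluing two stationary piles into one.
It lets us compare the model with a directed pile whose ``sites'' are
long blocks. We borrow the Brownian picture from Refs.~\cite{P04,SC} and
the Green function identity from Dhar \cite{Dhar}. Two further devices
appear in Ref.~\cite{JJM}: controlling a subinterval by a union bound
over the numbers of grains that enter it, and studying one avalanche
through many consecutive ones.

\prepsection{The model}

Each site $x=1,\dots,L$ holds $z_x\ge0$ units of slope, called grains,
and has a threshold in $\{1,2\}$. A site topples when $z_x$ exceeds its
threshold. It then sends a grain to the left with probability $p_l$ and,
independently, a grain to the right with probability $p_r$, conditioned
on sending at least one. It loses the grains that it sends. (The
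two-sided rule is printed in Ref.~\cite{PJ} with the loss of one grain.
Conservation, and the stated reduction to the original model, require
two.) After each toppling the threshold is redrawn, and equals $1$ with
probability $p$ and $2$ with probability $q=1-p$. Grains sent to $0$ or
$L+1$ are lost.

An avalanche is the relaxation that follows the addition of a grain at
site $1$. We write $t_x$ for the number of topplings at $x$ and
$s=\sum_xt_x$ for the size. The number of grains received by $x$, its
\emph{charge}, is $h_x$. The avalanche \emph{reaches} $x$ if $h_x>0$.
The mass $M=\sum_xz_x$ is the height of the rice pile. A threshold is
inspected only when $z_x=2$, so the stable slopes in $\{0,1,2\}^L$ form
a Markov chain. Its stationary probabilities and averages are written
$\PP_L$ and $\ave{\cdot}$.

Throughout, $0<p<1$ and $0\le p_l<p_r\le1$ are fixed, and
\[
 r=\frac{p_r}{p_r+p_l-p_rp_l},\qquad
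 \ell=\frac{p_l}{p_r+p_l-p_rp_l},\qquad
 v=\frac{r-\ell}{r+\ell},\qquad
 \rho=\frac{\ell}{r},\qquad \theta=1-\rho .
\]
A toppling sends a grain to the right with probability $r$ and to the
left with probability $\ell$. With probability $\beta=1-\ell>0$ it sends
a grain to the right only.

\prepsection{Results}

Let $P_y$ be the law of standard Brownian motion started at $y>0$ and
absorbed at $0$. Let $\AC_T$ be the area under the path up to time
$T\in(0,\infty]$. Let $\NC$ be It\^o's measure of positive excursions,
normalized so that the excursions reaching height $y$ have measure
$1/y$. After reaching $y$ an excursion follows $P_y$ \cite{RY}, and
therefore
\begin{equation}\label{ito}
 \lim_{y\to0}y^{-1}P_y(\AC_T>u)=\NC(\AC_T>u),\qquad u>0 .
\end{equation}
Here $\AC_T$ has no atoms under $P_y$ or $\NC$. Indeed, a positive
stretch of the path, given its end points, is absolutely continuous with
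respect to a Brownian bridge, whose area is Gaussian. The function
\begin{equation}\label{F}
 \FC(u)=\NC(\AC_{u^{-2/3}}>1)
\end{equation}
is thus continuous and positive on $[0,\infty)$. Brownian scaling gives
$\FC(u)=u^{1/3}\NC(\AC_1>u)$ for $u>0$. Under $P_y$ the variable
$2y^3/(9\AC_\infty)$ has the Gamma law of shape $1/3$ \cite{KM}, so
$\FC(0)=6^{1/3}/\Gamma(1/3)$. Below, $\simeq$ means that the ratio of
the two sides tends to one.

\begin{theorem}
\textup{(i)} The limit $\sigma^2=\lim_{L\to\infty}2\Var(M)/L$ exists and
lies in $(0,\infty)$. Put $b=\sigma/(r-\ell)$.

\textup{(ii)} If $t\to\infty$ and $t/L^{3/2}$ stays bounded, then
\begin{equation}\label{main}
 \PP_L(s>t)\simeq\frac{\theta}{\sigma}\Big(\frac bt\Big)^{1/3}
 \FC\Big(\frac{t}{bL^{3/2}}\Big).
\end{equation}

\textup{(iii)} For every real $k\ge1$, as $L\to\infty$,
\begin{equation}\label{moments}
 \ave{s^k}\simeq\frac{\theta}{\sigma}\,c_k\,b^kL^{(3k-1)/2},
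 \qquad c_k=\int\AC_1^k\,d\NC .
\end{equation}

\textup{(iv)} If $n\to\infty$ and $L\ge2n$, an avalanche reaches $n$
with probability $\simeq(\theta/\sigma)\sqrt{2/(\pi n)}$. Conditioned on
this event, the profile $t_{\lceil nu\rceil}/(b\sqrt n)$, $0<u\le1$,
converges in law, in the uniform norm, to the Brownian meander.
\end{theorem}

Equation~\eqref{main} is the cumulative form of simple finite size
scaling with $\tau=4/3$ and $D=3/2$. It covers both the cutoff region
and the pure power law at $1\ll t\ll L^{3/2}$. The next six sections
contain the proof. Constants $c,C>0$ depend only on $p,p_l,p_r$ and on
the order of the moment considered.

\prepsection{Open and reflecting piles}

Give each site an independent list of instructions, each consisting of
the directions of one toppling and the next threshold. Given the lists,
the state and the cumulative outputs of a site depend only on its
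charge. The model is therefore an Abelian network \cite{BL}: the outcome
of a relaxation does not depend on the order of the moves, and the
charges and toppling numbers are nondecreasing in the numbers of grains
added. Unused instructions are independent of the past.

Besides this \emph{open} pile we use the \emph{reflecting} pile. There a
grain sent to the left by site $1$ is put back on site $1$ and counts as
a charge. The right end stays open. In either pile let $J_x$ be the net
flux from $x$ to $x+1$, and let $\kappa$ be the number of grains sent to
the left by site $1$. Let $W_j$ be the number of right moves minus the
number of left moves in the first $j$ topplings. This is a random walk
with independent bounded steps of mean $r-\ell$, and
\begin{equation}\label{walk}
 W_s=\sum_{x=1}^LJ_x-\kappa .
\end{equation}
The right side stays bounded above during a relaxation, so $s$ has
finite moments.

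A grain arriving at a site with $z_x=2$ \emph{passes}, that is, moves on
to the right and changes nothing else, with probability at least
$\beta q$. At a site with $z_x\le1$ it \emph{settles} with probability
at least $q$. By these moves the state $z\equiv2$ can be reached from
every state, and from itself in one step. The open and reflecting chains
therefore converge to unique stationary laws, $\mu_L$ and $\nu_L$.
Additions at different sites commute, so these laws are invariant under
the addition of a grain at any site.

Add a grain at $y$ to either stationary pile. Stationarity and Wald's
identity give $\E h_x=(r+\ell)\E t_x$ and, in the bulk,
$\E h_x=\delta_{xy}+r\E t_{x-1}+\ell\E t_{x+1}$. As in Ref.~\cite{Dhar},
$\E h_x$ is then the mean number of visits to $x$ of a nearest neighbor
walk with drift $v$, started at $y$, with the boundary conditions of the
pile. This walk reaches $x<y$ with probability at most $\rho^{y-x}$, and
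it leaves a site for good with probability at least $v$. Hence
\begin{equation}\label{green}
 \E t_x\le\E h_x\le v^{-1}\rho^{\max(y-x,0)} .
\end{equation}

The two piles are related as follows. Keep $K$ grains in a reservoir,
feed them one at a time to the open pile, and return the grains lost on
the left to the reservoir. If $\lambda(j)$ grains are lost on the left
in the first $j$ open avalanches, the reservoir is first empty after
\begin{equation}\label{ladder}
 j_K=\min\{j:j-\lambda(j)=K\}
\end{equation}
of them. At that moment we have carried out $K$ avalanches of the
reflecting pile, with $\kappa(K)=\lambda(j_K)=j_K-K$ reflections. Note
that $j-\lambda(j)<K$ for $j<j_K$.

One reflecting avalanche thus consists of $\omega=j_1$ open avalanches,
which we call \emph{waves}. The walk above gives $\E\omega=1/\theta_L$,
where $\theta_L=\theta/(1-\rho^{L+1})$ is its probability of reaching
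$L+1$ before $0$ from site $1$. If the state before the first wave has
law $\nu_L$, so has the state after the last. The mean occupation
measure of the states at which the waves start is therefore invariant
for the open chain. For any function $f$ of an open avalanche this gives
\begin{equation}\label{cycle}
 \ave f=\theta_L\,\E_{\nu_L}\sum_{i=1}^{\omega}f(\text{wave }i),
 \qquad\text{and in particular}\quad \nu_L\le\mu_L/\theta .
\end{equation}

The number $\omega=1+\kappa$ has an exponential tail, uniformly in $L$.
For $\rho=0$ there is nothing to prove. Otherwise relax a reflecting
avalanche by always toppling the leftmost unstable site. The mass of
$[1,x]$ can then increase only while $[1,x]$ is stable, so it never
exceeds $2x+1$, and $V=\sum_x\rho^xz_x\le C$. Since $r\rho=\ell$, the
process $V+\theta\kappa$ is a supermartingale. At every stage the
expected number of further reflections is thus at most $C/\theta$.
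Iterating Markov's inequality gives the exponential tail.

From now on, ``pile'' means a stationary reflecting pile unless stated
otherwise. We extend it to all times $K\in\mathbb Z$, counted in
reflecting avalanches. Let $M(K)$ be its mass and $H_x(K)$ the
cumulative charge of $x$, with $H_x(0)=0$. The \emph{output} of a pile
of length $n$ is
\begin{equation}\label{output}
 \Phi_n(K)=H_{n+1}(K)=K+M(0)-M(K).
\end{equation}
The processes $H_x$ are nondecreasing and have stationary increments,
and $\E\Phi_n(K)=K$. We write $M_n$ for a variable with the law of the
mass under $\nu_n$, and $m_n$ and $\Delta_n$ for its mean and standard
deviation.

\prepsection{Gluing and cutting}

Let $\epsilon_n(K)$ be the total variation distance from $\nu_n$ after
$K$ reflecting avalanches, maximized over initial states.

\begin{lemma}[gluing]\label{glue}
Let $L=a+a'$ and $N\ge2a$. Draw independent states $\zeta^0$ on $[1,a]$
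from $\nu_a$ and $\xi$ on $(a,L]$ from $\nu_{a'}$. Add $N-M(\zeta^0)$
grains at $a+1$ and relax $[1,L]$, reflecting at site $1$. The result
has law $\nu_L$. Moreover, $\epsilon_n(3n)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Let $\zeta^k$ be the state of the reflecting left block after $k$
additions at $a$. It has law $\nu_a$ for each $k$. Let $\lambda$, $j_K$
and $\kappa(K)$ refer to the right block. Feed the waiting grains to the
right block one at a time. Each time, relax the right block and then the
left block, and add the output of the latter to the waiting grains.
After $j$ steps their number is
$N-M(\zeta^{\lambda(j)})-[j-\lambda(j)]$. The relaxation ends at the
first $j=j^*$ with
\begin{equation}\label{balance}
 j^*-\lambda(j^*)=N-M(\zeta^{\lambda(j^*)}).
\end{equation}
The right side is at least $N-2a$, so we may pause at $j=j_{N-2a}$. The
right block has then undergone exactly $N-2a$ reflecting avalanches. The
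left block is in the state $\zeta=\zeta^{\kappa(N-2a)}$, which has law
$\nu_a$ conditionally on the right block. There are $2a-M(\zeta)$ grains
waiting.

This is the initial situation with $N=2a$. The final law $\pi$ therefore
does not depend on $N$. If $\xi$ is an arbitrary fixed state instead,
the same argument shows that the final law is within
$\epsilon_{a'}(N-2a)$ of $\pi$.

Now add $K\ge2a$ grains at site $1$ to any state of $[1,L]$, and relax
$[1,a]$ first. Up to an error $\epsilon_a(K)$, this produces the
situation just described with some $N\ge K$. The final law is thus
within $\epsilon_a(K)+\epsilon_{a'}(K-2a)$ of $\pi$. Letting
$K\to\infty$ shows that $\pi=\nu_L$. Taking $a'=1$ and iterating gives
$\epsilon_n(3n)\le n\epsilon_1(n)\le Ce^{-cn}$.
\end{proof}

The next lemma says that, up to a small shift, a pile acts like two
independent piles in series. Its error bound does not depend on the
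length of the second pile.

\begin{lemma}[cutting]\label{cut}
Fix $c_0>0$ with $\rho\le e^{-6c_0}$. Let $1\le w<a<L$ be integers and
$Q=\lfloor e^{c_0w}\rfloor$. A pile on $[1,L]$ can be coupled with
independent piles $A$ on $[1,a]$ and $B$ on $(a,L]$ so that, except with
probability $C(1+\Delta_a^2)/Q$, the following hold during the first $Q$
reflecting avalanches.

\textup{(a)} The pile and $A$ have the same slopes and charges on
$[1,a-w]$, initially and after every wave. Their waves are grouped into
reflecting avalanches in the same way.

\textup{(b)} Let $Y(i)$ be the output of $A$, and $h_x(i)$ the charge in
the pile, during the first $i\ge0$ waves. There are $h^0_x$, the same
for all $i$, such that for $a<x\le L+1$
\[
 H^B_x(Y(i)-2w)\le h_x^0+h_x(i)\le H^B_x(Y(i)+2w).
\]

\textup{(c)} $M^A(0)+M^B(2w)-2w\le M(0)\le M^A(0)+M^B(-2w)+2w$.
\end{lemma}

\begin{proof}
We may assume $Q\ge2$. Produce the initial state by Lemma~\ref{glue}
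with $N=2a+2Q+2w$, and put
\[
 K_0=N-\lfloor m_a\rfloor-Q,\qquad k_0=\kappa(K_0),\qquad
 X=N-M(\zeta^{k_0}).
\]
Let $A$ be the left block started from $\zeta^{k_0}$ with its unused
instructions. Given the initial state and the lists of the right block,
$k_0$ is a constant. So $A$ is stationary and independent of them. Let
$B$ be the reflecting evolution of the right block with the origin of
time moved to $X$. Since $X$ is a function of $A$, the pile $B$ is
stationary and independent of $A$.

We discard four events.

(1) Either $X\notin[K_0,K_0+2Q]$, or the first $Q$ avalanches of $A$
have more than $Q^2$ waves, or they have output above $Q^2$. The
inequalities of Chebyshev and Markov bound the probability by
$C(1+\Delta_a^2)/Q$.

(2) $\kappa(K_0+2Q+Q^2+2w)>k_0+Q^3$. The increments of $\kappa$ have
bounded mean, so this has probability at most $C/Q$.

(3) $j^*<j_{K_0}$. Then $j_K\le j^*<j_{K+1}$ for some $K<K_0$. By
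Eq.~\eqref{balance}, $M(\zeta^k)\ge N-K$ for some
$k\in[\kappa(K),\kappa(K+1)]$. This interval has bounded mean length and
is independent of the sequence $\zeta^k$. The probability is therefore
at most $C\sum_{d\ge0}\Delta_a^2/(Q+d)^2\le C\Delta_a^2/Q$.

(4) Start the \emph{open} left block from $\zeta^{k_0}$, and add $i$
grains at $1$ and $k$ grains at $a$. For some $i\le Q^2$ and $k<Q^3$,
one more grain at $a$ causes site $a-w$ to be charged. By
Eqs.~\eqref{green} and \eqref{cycle}, this has probability at most
$CQ^5\rho^w\le C/Q$.

Suppose that none of these occurs. Returned grains with numbers between
$k_0$ and $k_0+Q^3$ then affect only the last $w$ sites of the left
block, whose mass is at most $2w$. Let $G_i(k)$ be the total number of
grains made available to the right block, including those initially
waiting, when the left block has undergone $i$ waves and received $k$
returned grains. Conservation gives
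\begin{equation}\label{response}
 |G_i(k)-k-X-Y(i)|\le2w,\qquad k_0\le k\le k_0+Q^3 .
\end{equation}

Let $j^*(i)$ be the total input of the right block after the gluing and
$i$ waves, and put $K^\pm=X+Y(i)\pm2w$. By (1) and (2), $\kappa(K^+)$
lies in the range of Eq.~\eqref{response}. As long as the right block
has received at most $j_{K^+}$ grains, it has returned at most
$\kappa(K^+)$. At most $G_i(\kappa(K^+))\le\kappa(K^+)+K^+=j_{K^+}$
grains are then available to it. Hence $j^*(i)\le j_{K^+}$.

Apply this first to $i=0$ and then to the later waves. Together with (3)
it shows that $\lambda(j^*(i))\in[k_0,k_0+Q^3]$, which proves (a).
Equation~\eqref{response} now gives $j^*(i)-\lambda(j^*(i))\ge K^-$. So
$j_{K^-}\le j^*(i)\le j_{K^+}$, and (b) follows by monotonicity.

Finally, $M(0)$ equals $N+M^B(-X)$ minus the output during the gluing.
That output lies between the two values $\Phi^B(\pm2w)-\Phi^B(-X)$.
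Inserting Eq.~\eqref{output} and $N-X=M^A(0)$ gives (c).
\end{proof}

Two consequences will be used repeatedly. First, by (b), for $K\le Q$
and $Y=\Phi^A(K)$,
\begin{equation}\label{series}
 \Phi^B(Y-2w)-\Phi^B(2w)\le\Phi_L(K)\le\Phi^B(Y+2w)-\Phi^B(-2w).
\end{equation}
The two bounds also enclose $\Phi^B(Y)$, and their difference has mean
$8w$. Second, let $w<x<y\le L$. Cut at $y$, unless $y=L$, and cut the
resulting left pile at $x$. By (a) and (c), except with probability
$C(1+\Delta_x^2+\Delta_y^2)/Q$,
\begin{equation}\label{window}
 M'-6w\le\sum_{x<i\le y}z_i\le M''+6w ,
\end{equation}
where $M'$ and $M''$ each have the law of $M_{y-x}$. By (a) the same
holds for $x=0$.

When working at a scale $n$ we take $w=\lceil\log^2n\rceil$, unless
stated otherwise. Since $\Delta_a\le a$, the exceptional probability for
a cut at $a\le n$ is then \emph{negligible}, meaning smaller than every
power of $n$.

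\prepsection{Mass fluctuations}

\begin{lemma}\label{mass}
For every $k$, $\|M_n-m_n\|_k\le C\sqrt n$. The limit
$\sigma^2=\lim2\Delta_n^2/n$ exists and is positive.
\end{lemma}

We take this as the definition of $\sigma$, and identify it with the
constant in part (i) of the theorem at the end.

\begin{proof}
\emph{Existence.} Let $n=a+a'$ with $a,a'\ge n/3$, and let $Z$ be the
sum of independent copies of $M_a$ and $M_{a'}$. By Lemma~\ref{cut}(c),
the distribution functions of $M_n$ and $Z$ bound each other up to a
shift $2w$ and a negligible error. Each variable takes at most $2n+1$
values. In the quantile coupling, therefore, $|M_n-Z|\le2w$ outside a
negligible event, and
\begin{equation}\label{additive}
 \big|\,\|M_n-m_n\|_k-\|Z-\E Z\|_k\,\big|\le C\log^2n .
\end{equation}

Take $a=\lfloor n/2\rfloor$ and put $y_n=\|M_n-m_n\|_k/\sqrt n$. For
$k=2$ we get $y_n\le\max(y_a,y_{a'})+Cn^{-1/2}\log^2n$, so $y_n$ is
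bounded. For even $k\ge4$, expand $\E(Z-\E Z)^k$ and use the bounds on
moments of order at most $k-2$. This gives
$y_n\le[\frac59\max(y_a,y_{a'})^k+C]^{1/k}+C$, so $y_n$ is again
bounded.

Equation~\eqref{additive} now gives
$|\Delta_n^2-\Delta_a^2-\Delta_{a'}^2|\le C\sqrt n\log^2n$. A theorem of
de Bruijn and Erd\H os \cite{dBE} states that $f(n)/n$ converges in
$[-\infty,\infty)$ if $f(a+a')\le f(a)+f(a')+\phi(a+a')$ for
$1/2\le a/a'\le2$, where $\phi$ is positive and increasing and
$\sum\phi(n)/n^2<\infty$. So the limit exists.

\emph{If $\sigma=0$, then $\Delta_n$ is bounded.} Suppose $\sigma=0$.
Iterating $\sqrt2\Delta_n\le\Delta_{2n}+C\log^2n$ gives
$\Delta_n\le C\log^2n$. Now use Lemma~\ref{cut}(c) with $a=a'=n$ and
general $w$. For $u\ge0$,
\[
 \PP(|Z-m_{2n}|>u+4w)\le\PP(|M_{2n}-m_{2n}|>u)+C(1+\Delta_n^2)e^{-c_0w}.
\]
This also holds for $w\ge n$, when the left side vanishes. Choose
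$w=\lceil c_0^{-1}\log(2+\Delta_n^2)+u/100\rceil$, multiply by $2u$ and
integrate. Since $\|Z-m_{2n}\|_2\ge\sqrt2\Delta_n$, we obtain
\[
 \sqrt2\,\Delta_n\le1.04\,\Delta_{2n}+C\log(2+\Delta_n).
\]
If some $\Delta_n$ were large enough, it would follow that
$\Delta_{2^jn}\ge1.3^j\Delta_n$ for all $j$. This contradicts the
logarithmic bound, so $\sup_n\Delta_n<\infty$.

\emph{Vacancies have positive density.} Fix $d$ with
$2\rho^{d+1}/v\le1/4$, and let $x+d<L$. Suppose that $z\equiv2$ on
$[x,x+d]$ with $\nu_L$-probability at least $1/2$. Add a grain at $x$ to
such a state. With probability at least $c_1=\beta^2p(\beta q)^{2d}$,
site $x$ topples twice to the right and both grains pass to $x+d+1$.
This leaves $z_x=1$ and the rest of the window unchanged.

Until $x$ is charged again, the relaxation is that of the original state
with two grains added at $x+d+1$. By Eq.~\eqref{green}, the latter
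charges $x$ with unconditional probability at most $1/4$. Invariance of
$\nu_L$ gives $\nu_L(z_x=1)\ge c_1/4$. In either case the window
contains a site with $z\le1$ with probability bounded below. Hence
$2n-m_n\to\infty$.

\emph{Bounded $\Delta_n$ is impossible.} Suppose
$\sup_n\Delta_n<\infty$. Fix $\varepsilon>0$ and an integer
$k>1/(v\varepsilon)$. We can now use Eq.~\eqref{window} with a fixed
large $w$. Since $2n-m_n\to\infty$, there is a $d>w$ such that each
window $(id,(i+1)d]\subset[1,L]$, $i\ge1$, has mass at most $2d-k$ with
probability at least $1-\varepsilon$.

Relax an avalanche in stages. Stage $i$ stabilizes $[1,id]$ and leaves
$Y_i$ grains waiting at $id+1$. Since $Y_i\le h_{id+1}$,
Eq.~\eqref{green} gives $\PP(Y_i>k)\le\varepsilon$. Call the stage
\emph{dangerous} if $1\le Y_i\le k$ and the next window has mass at most
$2d-k$. After a dangerous stage, with conditional probability at least
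$(\beta q)^{kd}$, all waiting grains pass and settle inside that window,
and the avalanche ends. The mean number of dangerous stages is thus at
most $(\beta q)^{-kd}$.

An avalanche with positive output has $Y_i\ge1$ for all $i$. Averaging
over $i$ gives $\limsup_L\PP(\Phi_L(1)>0)\le2\varepsilon$. But
$\Phi_L(1)$ has mean $1$ and variance at most $4\Delta_L^2$, so
$\PP(\Phi_L(1)>0)\ge1/(1+4\Delta_L^2)$. For small $\varepsilon$ this is
a contradiction. Therefore $\sigma>0$.
\end{proof}

Next we show that the mass decorrelates after far fewer than $n$
avalanches.

\begin{lemma}\label{variance}
Let $V_n(K)=\Var\Phi_n(K)$. Then $V_n(K)/n\to\sigma^2$, uniformly in
$K\ge2n^{0.55}$.
\end{lemma}

\begin{proof}
Put $d_n(T)=\sup\{|V_n(K)-2\Delta_n^2|/n:K\ge n^{0.55}+T\}$. By
Lemma~\ref{glue}, the terms with $K\ge3n$ are exponentially small in
$n$. For $K<3n$, cut at $a=\lfloor n/2\rfloor$, and put $a'=n-a$ and
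$Y=\Phi^A(K)$.

The difference $\Phi_n(K)-\Phi^B(Y)$ has $L^1$ norm $O(w)$ by
Eq.~\eqref{series}, and $L^4$ norm $O(\sqrt n)$ by Lemma~\ref{mass}. By
H\"older's inequality its $L^2$ norm is $O(w^{1/3}n^{1/3})$. Since
$\E[\Phi^B(Y)\,|\,Y]=Y$,
\[
 V_n(K)=V_a(K)+\E V_{a'}(Y)+O(n^{6/7}).
\]
If $K\ge n^{0.55}+T$, Lemma~\ref{mass} gives $Y\ge(a')^{0.55}+T$ outside
a negligible event. Hence
\[
 d_n(T)\le\max(d_a(T),d_{a'}(T))+Cn^{-1/7},
\]
with $C$ independent of $T$. Iterate until the length first drops below
$T/3$, where only the exponentially small terms occur. This gives
$d_n(T)\le CT^{-1/7}$ for $n\ge T$. Now take $T=n^{0.55}$.
\end{proof}

\prepsection{The Brownian flux}

A \emph{bunch} consists of $K$ consecutive avalanches of a pile. Its
flux $J_x$ equals $K$ minus the mass gained by $[1,x]$.

\begin{lemma}\label{brown}
\textup{(a)} If $L\ge n$ and $K/(\sigma\sqrt n)\to y\in(0,\infty)$, the
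law of $J_{\lceil nu\rceil}/(\sigma\sqrt n)$, $0<u\le1$, converges to
$P_y$ in the uniform norm.

\textup{(b)} For large $n$, $1\le K\le n$ and $R>0$,
\begin{equation}\label{trunc}
 \E\min(\Phi_n(K),R)\le2n^{0.4}+CRK/\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
Divide $[1,n]$ into $N=\lfloor n^{1/3}\rfloor$ nearly equal blocks with
right ends $x_1<\dots<x_N=n$. Cut the pile at $x_N$, unless $L=n$. Then
cut the left pile at $x_{N-1}$, and so on, choosing each coupling
conditionally independent of the earlier ones given the pile being cut.
We obtain independent piles on the blocks, with outputs $\Phi^{(k)}$,
and piles on $[1,x_k]$, with outputs $Y_k$ in the bunch. By
Lemma~\ref{cut}(a), $|J_{x_k}-Y_k|\le4w$ for all $k$ outside a
negligible event.

Starting from $X_0=X_0^\pm=K$, define
\[
 X_k=\Phi^{(k)}(X_{k-1}),\qquad
 X_k^\pm=\Phi^{(k)}(X^\pm_{k-1}\pm2w)-\Phi^{(k)}(\mp2w).
\]
Then $X_k\in[X_k^-,X_k^+]$. By Eq.~\eqref{series}, the same is true of
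$Y_k$ outside a negligible event. The width $X_k^+-X_k^-$ is a
nonnegative submartingale of mean $8wk$. So $\E|Y_N-X_N|\le n^{0.4}$,
and by Doob's inequality $\max_k|Y_k-X_k|\le n^{0.4}$ with probability
tending to one. By Eq.~\eqref{window} and Lemma~\ref{mass}, $J$ varies
by at most $n^{0.4}$ inside each block, outside a negligible event. It
therefore suffices to study the directed chain $X_k$.

This chain is a nonnegative martingale. Its steps have conditional $L^j$
norms $O(\sqrt{n/N})$ for every $j$. Let $T$ be the first $k$ with
$X_k<n^{0.4}$. Before $T$ the conditional variance of a step is
$(\sigma^2+o(1))n/N$, by Lemma~\ref{variance}. Continue the chain after
$T$ with independent Gaussian steps of this variance. The martingale
invariance principle \cite{EK} gives convergence to Brownian motion,
jointly with the convergence of $\min(T/N,1)$ to its hitting time of
zero, truncated at $1$. After $T$ the true chain exceeds $n^{0.45}$ with
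probability at most $n^{-0.05}$. This proves (a).

For (b) we may assume $K<\sqrt n$. Let $T'$ be the first $k$ with
$X_k\ge\sqrt n$, and $T''=\min(T,T',N)$. Then
$\PP(T'\le N)\le K/\sqrt n$. Steps larger than $\sqrt n$ have negligible
probability, so
\[
 c\,(n/N)\,\E T''\le\E X_{T''}^2\le2\sqrt n\,K+o(1).
\]
Together these bounds give $\PP(T>N)\le CK/\sqrt n$. Also
$\E[X_N;T\le N]\le n^{0.4}$ by optional stopping. Since $Y_N$ has the
law of $\Phi_n(K)$, Eq.~\eqref{trunc} follows.
\end{proof}

\prepsection{The range of an avalanche}

Lemma~\ref{brown} does not exclude avalanches that travel far while
carrying very little flux. The next lemma does. Let $\psi_n(K)$ be the
supremum over $L\ge n$ of the probability that a bunch of $K$ avalanches
reaches $n$. Let $U_n$ be the supremum over $L\ge n$ of the mean number
of waves, in one reflecting avalanche, that reach $n$.

\begin{lemma}\label{range}
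As $n\to\infty$, uniformly in $K$,
\begin{equation}\label{psi}
 \psi_n(K)\le\erf\Big(\frac{K}{\sigma\sqrt{2n}}\Big)+o(1).
\end{equation}
Moreover, $\limsup\sqrt n\,U_n\le c_*:=\sigma^{-1}\sqrt{2/\pi}$.
\end{lemma}

\begin{proof}
Let $w<a<n$ and $K\le n$. By Lemma~\ref{cut}(b), outside a negligible
event the charge at $n$ is at most $H^B_n(Y+2w)-H^B_n(-2w)$, where
$Y=\Phi^A(K)$. Hence
\begin{equation}\label{recursion}
 \psi_n(K)\le\E\,\psi_{n-a}(\Phi_a(K)+4w)+o(1).
\end{equation}

\emph{A first power law.} The number of avalanches of the bunch that
reach $n$ is at most $\min(K,H_n(K))$. Cut at $a=\lfloor n/2\rfloor$.
Given $Y$, the above bound on the charge has mean at most $(Y+4w)/v$, by
Eq.~\eqref{green}. Jensen's inequality and Eq.~\eqref{trunc} give
$K\psi_n(1)\le C(n^{0.4}+K^2/\sqrt n)$. Take $K=\lceil n^{0.45}\rceil$.
A union bound then gives, for all $K'$,
\begin{equation}\label{weak}
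 \psi_n(K')\le K'\psi_n(1)\le CK'n^{-0.05}.
\end{equation}

\emph{Small bunches die.} Let $K=o(\sqrt n)$. Apply
Eq.~\eqref{recursion} successively to blocks of lengths
$a_1=\lfloor n/2\rfloor$ and $a_{j+1}=\lfloor a_j^{0.95}\rfloor$. Stop
after the first block with $a_j\le n^{0.1}$. This takes a bounded number
of steps. By Eq.~\eqref{trunc},
\[
 \PP\big(\Phi_{a_j}(K')>a_j^{0.45}\big)\le2a_j^{-0.05}+CK'/\sqrt{a_j}.
\]
Also $a_j^{0.45}+4w=o(\sqrt{a_{j+1}})$. So, with probability tending to
one, each block has output at most $a_j^{0.45}$. At the end, at most
$n^{0.045}+4w$ grains remain, and the distance still to be covered is at
least $n/3$. Equation~\eqref{weak} gives $\psi_n(K)\to0$.

\emph{Proof of Eq.~\eqref{psi}.} By passing to subsequences, assume
$K/(\sigma\sqrt n)\to y\in[0,\infty]$. The case $y=0$ has just been
treated, and $y=\infty$ is trivial. Otherwise use Eq.~\eqref{recursion}
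with $a=\lfloor(1-\varepsilon)n\rfloor$. By Lemma~\ref{brown}(a) and the
previous step, $\limsup\psi_n(K)$ is at most the $P_y$-probability of
survival to time $1-\varepsilon$. This equals
$\erf(y/\sqrt{2(1-\varepsilon)})$. Let $\varepsilon\to0$.

\emph{Waves.} Cut at $a=\lceil\varepsilon n\rceil+w$. The exceptional
event contributes negligibly to $U_n$, because $\omega$ has an
exponential tail. Outside it, wave $i$ can reach $n$ only if it reaches
$\lceil\varepsilon n\rceil$ in $A$ and
$H_n^B(Y(i)+2w)>H_n^B(Y(i-1)-2w)$. Given $A$, Eq.~\eqref{psi} bounds the
probability of this inequality by
$c_*[Y(i)-Y(i-1)]/\sqrt{n-a}+o(1)$. Summing over the waves and using
$\E\Phi^A(1)=1$ gives
\[
 U_n\le\frac{c_*+o(1)}{\sqrt{(1-\varepsilon)n}}
 +o(1)\,U_{\lceil\varepsilon n\rceil}.
\]
We know that $U_n\le1/\theta$. With $\varepsilon=1/2$, induction shows
that $\sqrt n\,U_n$ is bounded. The last term is then $o(n^{-1/2})$ for
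each fixed $\varepsilon$, and $\varepsilon\to0$ completes the proof.
\end{proof}

\prepsection{Single avalanches}

We can now prove the theorem. Consider a bunch of
$K=\lfloor y\sigma\sqrt n\rfloor$ avalanches, and assume
$L/n\to T\in(0,\infty]$. For $0<\varepsilon<T$ let $N_\varepsilon$ be
the number of its waves that reach $\lceil\varepsilon n\rceil$.
Lemma~\ref{range} bounds $\E N_\varepsilon$ from above, and
Lemma~\ref{brown}(a) bounds $\PP(N_\varepsilon\ge1)$ from below. The two
bounds agree to first order in $y$:
\begin{equation}\label{single}
 \limsup_{n\to\infty}\E(N_\varepsilon-1)_+
 \le y\sqrt{\frac{2}{\pi\varepsilon}}
 -\erf\Big(\frac{y}{\sqrt{2\varepsilon}}\Big)
 \le Cy^3\varepsilon^{-3/2}.
\end{equation}
A small bunch that travels far thus owes its range to a single wave.

\emph{Part (ii).} Put $n=(t/b)^{2/3}$ and pass to a subsequence with
$L/n\to T\in(0,\infty]$. Let $S$ be the total size of the bunch. The
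number of reflections has mean $O(\sqrt n)$. Equation~\eqref{walk}, the
law of large numbers for $W$ and Lemma~\ref{brown}(a) show that $S/t$
converges in law to $\AC_T$ under $P_y$. For $T=\infty$ we also use
Eq.~\eqref{psi}, by which the bunch reaches $Rn$ with probability at
most $Cy/\sqrt R+o(1)$, and let $R\to\infty$.

Let $Z$ be the number of waves of size greater than $t$. By
Eq.~\eqref{cycle}, $\E Z=K\,\PP_L(s>t)/\theta_L$. Let $S_\varepsilon$ be
the number of topplings of the bunch at sites below $\varepsilon n$. By
Eq.~\eqref{green}, $\E S_\varepsilon\le Cy\varepsilon t$. For any
$\eta>0$,
\[
 \one\{S>(1+\eta)t\}-(N_\varepsilon-1)_+-\frac{S_\varepsilon}{\eta t}
 \le Z\le
 \one\{S>t\}+(N_\varepsilon-1)_++\frac{S_\varepsilon}{t}.
\]
For the upper bound, note that each wave counted by $Z$ but not by
$N_\varepsilon$ contributes more than $t$ to $S_\varepsilon$. The lower
bound is positive only if $S>(1+\eta)t$, $S_\varepsilon<\eta t$ and
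$N_\varepsilon\le1$. One wave then accounts for more than $t$ topplings.

Take expectations and divide by $y$. Let $n\to\infty$, $y\to0$,
$\varepsilon\to0$ and $\eta\to0$, in this order. Equations~\eqref{ito}
and \eqref{single} give
\[
 \frac{\sigma\sqrt n}{\theta}\,\PP_L(s>t)\to\NC(\AC_T>1)=\FC(T^{-3/2}).
\]
Since $\FC$ is continuous and positive, this proves Eq.~\eqref{main}.

\emph{Part (iii).} In the open pile $\ave{J_x}=\theta_L$ and
$\ave\kappa=1-\theta_L$. Equation~\eqref{walk} gives
$(r-\ell)\ave s=(L+1)\theta_L-1$. Since $c_1=1$, this settles $k=1$.

For general $k$ take a bunch with $K=\lceil\sqrt L\rceil$.
Equation~\eqref{window} and Lemma~\ref{mass} give
$\|J_x\|_k\le C\sqrt L$. By Eq.~\eqref{walk},
\[
 \tfrac12(r-\ell)S\le\sum_xJ_x+\sup_j\big[\tfrac12(r-\ell)j-W_j\big].
\]
The supremum has an exponential tail, so $\E S^k\le CL^{3k/2}$. The
$k$th powers of the wave sizes sum to at most $S^k$. Hence
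Eq.~\eqref{cycle} gives $\ave{s^k}\le CL^{(3k-1)/2}$ for every $k\ge1$.

It follows that $\sqrt L\,\PP_L(s>ubL^{3/2})\le C\min(u^{-1},u^{-k-1})$.
By (ii) the left side tends to $(\theta/\sigma)\NC(\AC_1>u)$. For $k>1$,
multiply by $ku^{k-1}$ and integrate. Dominated convergence gives
Eq.~\eqref{moments}.

\emph{Part (iv).} Return to $K=\lfloor y\sigma\sqrt n\rfloor$, and let
$t_x$ refer to the whole bunch. Fix a small $\eta>0$. By Hoeffding's
inequality, with probability tending to one, the following holds for all
$x\le2n$ and all $j$: the numbers of right and left moves in the first
$j$ instructions at $x$ are within $\eta j+w$ of $rj$ and $\ell j$. By
Eq.~\eqref{green} we may also assume $t_x\le n^2$ for these $x$. Then
\[
 |rt_x-\ell t_{x+1}-J_x|\le\eta(t_x+t_{x+1})+2w .
\]
Solve for $t_x$ and iterate $w$ times, using $\ell<r$ and
$|J_{x+1}-J_x|\le2$. This gives $(r-\ell)t_x=J_x+O(\eta|J_x|+w)$ for
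$x\le n$. As $\eta$ is arbitrary, the profile
$\varphi(u)=t_{\lceil nu\rceil}/(b\sqrt n)$ of the bunch converges in
law to $P_y$. Let $E$ be the event that the bunch reaches $n$. It
contains $\{J_n>0\}$, so by Eq.~\eqref{psi} it becomes, in the limit,
the event of survival to time $1$.

Let $f$ be a bounded Lipschitz function of the profile, and sum it over
the waves that reach $n$. By Eq.~\eqref{cycle} the sum has mean
$K\ave{f\,\one\{h_n>0\}}/\theta_L$. It differs from $f(\varphi)\one_E$
by at most a constant times
\[
 (N_\varepsilon-1)_++\one_E\min\Big(1,\sup_{u\le\varepsilon}\varphi(u)\Big).
\]
As $y\to0$, the $P_y$-probability of survival is $\simeq y\sqrt{2/\pi}$,
and $P_y$ conditioned on survival converges to the meander \cite{DIM}.
Divide by $y$ and let $n\to\infty$, $y\to0$ and $\varepsilon\to0$. The
first error vanishes by Eq.~\eqref{single}, and the second because the
meander is continuous and starts at zero. The choice $f=1$ gives the
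probability of reaching $n$, and general $f$ gives the conditional law.

\emph{Part (i).} It remains to carry the variance over from $\nu_L$ to
$\mu_L$. Take $n=L$ and cut at $a=2w$. During the first reflecting
avalanche, the mass after any wave differs from $M^B(0)$ by at most
\[
 \omega+\Phi_L(1)+|M(0)-M^B(0)| .
\]
By Eq.~\eqref{output}, $\E|M^B(\pm2w)-M^B(0)|\le4w$. With
Lemma~\ref{cut}(c), the displayed quantity therefore has mean $O(w)$.
Its $L^8$ norm is $O(\sqrt L)$ by Lemma~\ref{mass}, so its $L^4$ norm is
$o(\sqrt L)$. Outside a negligible event, $\omega$ equals the number of
waves of $A$, which is independent of $M^B(0)$. Equation~\eqref{cycle}
and the Cauchy--Schwarz inequality now give
\[
 \ave{M-m_{L-a}}=o(\sqrt L),\qquad
 \ave{(M-m_{L-a})^2}=\Delta_{L-a}^2+o(L).
\]
Together with Lemma~\ref{mass}, this completes the proof of the theorem.
\hfill$\square$

\prepsection{Universal Amplitude Ratios}

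The numbers $c_k$ are properties of Brownian motion alone. Stapleton and
Christensen \cite{SC} calculated them for a Brownian motion of variance
$2$, and their coefficients equal $2^{(k-1)/2}c_k$. In our normalization
\[
 c_1=1,\qquad c_2=\frac{16}{15}\sqrt{\frac2\pi},\qquad
 c_3=\frac{15}{16},\qquad c_4=\frac{1016}{693}\sqrt{\frac2\pi}.
\]
By Eq.~\eqref{moments}, the constants $\theta$, $\sigma$ and $b$ cancel
in the ratios $g_k=\ave{s^k}\ave s^{k-2}/\ave{s^2}^{k-1}$ of
Ref.~\cite{PJ}. For every $v>0$ and $0<p<1$ we get
$g_k\to c_k/c_2^{k-1}$, and in particular
\[
 g_3\to\frac{3375\pi}{8192}\approx1.294,\qquad
 g_4\to\frac{47625\pi}{78848}\approx1.898 .
\]

The directed case provides a check. For $p_l=0$ the stationary slopes
are independent and equal $1$ or $2$ with probabilities $p$ and $q$.
Then $\sigma^2=2pq$ and $\theta=r=1$, so
$\ave{s^2}\simeq\frac{32}{15}\sqrt{pq/\pi}\,L^{5/2}$, in agreement with
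Refs.~\cite{P04,SC}.

Pruessner and Jensen interpret the model as a lattice version of the
quenched Edwards--Wilkinson equation with drift. In that language, part
(iv) says that an avalanche of extent $n$ advances the interface by an
amount of order $n^{1/2}$, with a Brownian profile. The roughness
exponent $\chi=1/2$ is thus obtained directly, without the scaling
relation $D=1+\chi$.

\prepsection{Experiment}

The only constant that we have not evaluated, $\sigma$, can be read off
from the fluctuations of the pile height $M$. Eliminating it between
parts (i) and (iii) gives
\begin{equation}\label{test}
 \frac{\ave{s^2}}{\ave s}\simeq
 \frac{32}{15\sqrt\pi}\,\frac{L\sqrt{\Var M}}{r-\ell}.
\end{equation}
A pile described by this model with a fixed drift must therefore show
height fluctuations of order $L^{1/2}$, together with
$g_3\to3375\pi/8192$. Neither test requires fitting a power law to the
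size distribution. The theorem does not cover the marginal case
$v\propto1/L$, which was proposed in Ref.~\cite{PJ} for elongated
grains.

\prepsection{Summary and Conclusion}

For every fixed positive drift, the Oslo model has the exponents
$\tau=4/3$, $D=3/2$ and $\chi=1/2$. Its scaling function and amplitude
ratios are those of the area under a Brownian excursion. The reason is
that, in the stationary state, a disturbance dies out exponentially fast
against the drift. Long blocks then act as the sites of a directed pile,
and grains moving backwards change only the constants $\theta$, $\sigma$
and $b$.

Three questions remain open. We have no closed form for $\sigma$ when
$0<v<1$. Equation~\eqref{main} concerns the cumulative distribution, and
its pointwise version would need a local limit theorem. Finally, our
estimates are not uniform as $v\to0$, so they do not establish the
crossover length of order $1/v$ predicted in Ref.~\cite{PJ}.

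\end{document}
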